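# A short proof of the a priori estimates for the deformed Hermitian–Yang–Mills equation on almost Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Huang, Zhang and Zhang on the hypercritical deformed Hermitian–Yang–Mills equation on a closed almost Hermitian manifold. One explicit test vector field replaces the case analysis in the known Hessian estimates. The gradient and Hessian bounds then follow from the same maximum principle lemma. The argument also covers the supercritical phase.

## 1. Statement and background

Let $(M,\chi,J)$ be a closed connected almost Hermitian manifold of real dimension $2n$, and let $\omega$ be a smooth real $(1,1)$-form. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\omega_u=\omega+\sqrt{-1}\partial\bar\partial u$ with respect to $\chi$. We consider the equation
$$\sum_i\arctan\lambda_i=h. \tag{1}$$

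A smooth function $\underline u$, with corresponding eigenvalues $\underline\lambda_1\ge\dots\ge\underline\lambda_n$, is a *$\mathcal C$-subsolution* [Sz, CJY] if at each point the set of $\lambda\in\mathbb R^n$ satisfying (1) and $\lambda_i>\underline\lambda_i$ for all $i$ is bounded. When $h<n\pi/2$, this implies
$$\delta:=\min_M\Big(\frac\pi2+\sum_{i\ge2}\arctan\underline\lambda_i-h\Big)>0. \tag{2}$$
Indeed, suppose the bracket is nonpositive at some point. For every large $t$, the intermediate value theorem gives $s>0$ such that $\underline\lambda+(t,s,\dots,s)$ satisfies (1) there. These vectors form an unbounded set.

**Theorem** ([HZZ, Theorem 1.1]). *Let $h:M\to\big((n-1)\frac\pi2,n\frac\pi2\big)$ be smooth and let $\underline u$ be a $\mathcal C$-subsolution. Let $u$ be a smooth solution of (1) with $\sup_M(u-\underline u)=0$. Then for every integer $k\ge0$,*
$$\|u\|_{C^{k+1}}\le C,\qquad\text{and hence}\qquad \|u\|_{C^{k,\beta}}\le C\quad(0<\beta<1).$$
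*Here $C$ depends only on $k$, $\|h\|_{C^{k+1}}$, $\inf_M h$, $(M,\chi,J)$, $\omega$ and the subsolution $\underline u$.*

The normalization is the one used in [HZZ]. As there, dependence on the subsolution includes its margin $\delta$, which enters [HZZ] through the constants called $\delta$ and $R$.

### Previous results and proofs

Collins–Jacob–Yau [CJY] proved such estimates on Kähler manifolds, and Lin [Li] on Hermitian manifolds, in the larger supercritical range $h>(n-2)\pi/2$.

For non-integrable $J$, the proofs I know of follow Chu–Tosatti–Weinkove [CTW] and estimate the largest eigenvalue of the real Hessian.

- In [HZZ] the Hessian estimate has three cases. The third needs an index set, a bound on components of the top eigenvector, two further subcases, and a small parameter chosen at the maximum point.
- Chu–Huang–Zhang [CHZ] treat general concave equations. They add a further Hessian term to the test function and use three index sets, a blow-up argument and a Liouville theorem.
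- Huang–Zhang [HZ] extend the Hessian estimate of [CHZ] and obtain the estimates for (1) in the supercritical range.

The recent alternative approaches to Hessian-type equations in [GS, HZZ2] assume that $J$ is integrable.

### What is new

The contribution is the proof, and in particular Lemma 5. Let $L$ be the linearized operator and $\mu$ the largest eigenvalue of the real Hessian, shifted by a constant. The lemma says that
$$L\log\mu\ge-C\big(1+\|\partial\log\mu\|\big)$$
at every point, in the sense of smooth lower barriers, where the norm is the one defined by $L$. No quadratic gradient term is lost. It rests on two observations.

1. After a shift of the eigenvalues, the concavity of (1) gives a good term with coefficient $2$ for *all* pairs of indices (Lemma 1). In [HZZ] this coefficient is obtained only for pairs separated by the index set.
2. The top eigenvector has an explicit extension for which the third-order torsion terms cancel, up to a harmless linear term. They need not be absorbed.

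As a result, the Hessian estimate has no cases, index sets or small parameter, and it neither perturbs nor differentiates eigenvalues. The only elliptic theory quoted is the weak Harnack inequality and the Evans–Krylov and Schauder estimates.

Several ideas are borrowed. The use of $\mu$, of the vector $V+\sqrt{-1}JV$ and of an exponential barrier follows [CTW]. Choosing vector fields to remove commutator terms appears in Pliś [Pl]. Lemma 2 is an explicit form of the subsolution dichotomy of Guan [Gu] and Székelyhidi [Sz]. Section 3 is the standard argument of Błocki [Bl] and [Sz].

## 2. Notation and two properties of the equation

Replacing $\omega$ by $\omega_{\underline u}$ and $u$ by $u-\underline u$, we assume that $\underline u=0$ and $\sup u=0$. Constants, including those in $O(\cdot)$, depend only on the data in the Theorem. They involve no derivatives of $h$ in §3, one in §4, and two in §5.

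Let $g$ be the Riemannian metric of $\chi$. Let $\nabla$ be the canonical connection [Ga], for which $\nabla g=0$, $\nabla J=0$ and the torsion $T$ has no $(1,1)$-part. Tensors are extended complex-multilinearly. Subscripts denote covariant derivatives in the order taken, so $u_{XY}=(\nabla_Ydu)(X)$. The subscripts $i,\bar i$ stand for $e_i,\bar e_i$, where $(e_i)$ is a unitary $(1,0)$-frame.

Since $T(e_i,\bar e_j)=0$,
$$u_{i\bar j}=u_{\bar ji}=e_i\bar e_ju-[e_i,\bar e_j]^{0,1}u.$$
These are the components of $\sqrt{-1}\partial\bar\partial u$. Thus (1) reads $F(A)=h$, where
$$A_{i\bar j}=\omega_{i\bar j}+u_{i\bar j},\qquad F(A)=\operatorname{tr}\arctan A.$$

For a derivative of order $m\le4$ evaluated on bounded vectors, the Ricci identity gives
$$u_{\cdots XY\cdots}-u_{\cdots YX\cdots}=u_{\cdots T(X,Y)\cdots}+O\Big(\sum_{1\le l\le m-2}|\nabla^lu|\Big). \tag{3}$$

At any given point we choose the frame so that $A=\operatorname{diag}(\lambda_i)$, and set
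$$a_i=\frac1{1+\lambda_i^2},\qquad Lf=\sum_ia_if_{i\bar i},\qquad \|\partial f\|^2=\sum_ia_i|f_i|^2.$$
Since $a_i\le1$, $a_i\lambda_i^2\le1$ and $u_{i\bar j}=\lambda_i\delta_{ij}-\omega_{i\bar j}$, we have
$$|Lu|+\sum_{i,j}a_i|u_{i\bar j}|^2\le C. \tag{4}$$

For Hermitian $B$ one has $F'(A)[B]=\operatorname{tr}\big((I+A^2)^{-1}B\big)$. Differentiating once more at a diagonal $A$ gives
$$-F''(A)[B,B]=\sum_{i,j}(\lambda_i+\lambda_j)a_ia_j|B_{i\bar j}|^2. \tag{5}$$
In particular, $F$ is concave on positive matrices. For a real unit vector $V$, differentiating $F(A)=h$ yields
$$\sum_ia_iA_{i\bar iV}=h_V,\qquad \sum_ia_iA_{i\bar iVV}=h_{VV}+\sum_{i,j}(\lambda_i+\lambda_j)a_ia_j|A_{i\bar jV}|^2. \tag{6}$$

**Lemma 1.** *There is a constant $K$, depending only on $n$ and $\inf h$, such that $\lambda_j+K\ge1$ for all $j$ and, for every real unit vector $V$,*
$$\sum_ia_iu_{i\bar iVV}\ge2\sum_{i,j}a_i\frac{|A_{i\bar jV}|^2}{\lambda_j+K}-C.$$

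*Proof.* Put $K=\cot\big(\inf h-(n-1)\frac\pi2\big)>0$. By (1), $\arctan\lambda_j\ge h-(n-1)\frac\pi2$. Hence $\lambda_j\ge1/K$, and so $\lambda_j+K\ge2$. By symmetry in $i$ and $j$, the last sum in (6) equals
$$2\sum_{i,j}a_i\frac{|A_{i\bar jV}|^2}{\lambda_j+\lambda_j^{-1}}.$$
Now use $\lambda_j^{-1}\le K$. ∎

**Lemma 2.** *There is a constant $\theta>0$ such that $\lambda_1\le C$ wherever $Lu\ge-\theta$.*

*Proof.* If $n=1$, then $\lambda_1=\tan h\le\cot\delta$. Let $n\ge2$. Then (2) gives $\arctan\underline\lambda_n>h-(n-1)\frac\pi2>0$, so $\omega>0$.

Put $B=(\omega_{i\bar j})+\operatorname{diag}(\lambda_1,0,\dots,0)$. Its largest eigenvalue is at least $\lambda_1$, and its $i$-th eigenvalue is at least $\underline\lambda_i$. By (2), the inequality $\arctan\lambda_1\ge\frac\pi2-\frac1{\lambda_1}$, and concavity,
$$h+\delta-\frac1{\lambda_1}\le F(B)\le F(A)+F'(A)[B-A]=h-Lu+a_1\lambda_1.$$
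Hence $Lu\le2/\lambda_1-\delta$. Take $\theta=\delta/2$. ∎

## 3. The bound for $u$

The function $-u$ is nonnegative, vanishes somewhere, and satisfies $\sum_i(-u)_{i\bar i}\le C$. The operator here is a fixed linear elliptic operator. On each ball $U$ of a fixed finite cover by small coordinate balls, the weak Harnack inequality [GT, Theorem 8.18] gives
$$\int_U(-u)\le C\big(1+\inf_U(-u)\big).$$
Passing along chains of overlapping balls, we get $\int_M(-u)\le C$.

Let $m=\min u$. Take a coordinate ball $\{|y|\le1\}$ centred at a minimum point, in one of finitely many fixed charts. For small $\varepsilon>0$ put
$$v=u+\varepsilon|y|^2,\qquad \Sigma=\{|y|<1:\ |Dv|<\varepsilon,\ D^2v\ge0,\ u\le m+\varepsilon\}.$$
If $|p|<\varepsilon$, then $v-p\cdot y$ equals $m$ at the centre and exceeds $m$ on the boundary. Its minimum point is therefore interior and lies in $\Sigma$. So $Dv(\Sigma)$ contains the ball of radius $\varepsilon$.

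On $\Sigma$ we have $|Du|\le3\varepsilon$ and $D^2u\ge-2\varepsilon I$. Hence
$$u_{i\bar i}=D^2u(e_i,\bar e_i)+O(|Du|)\ge-C\varepsilon.$$
Fix $\varepsilon$ so small that this implies $Lu\ge-\theta$. By Lemma 2, $\lambda_1\le C$ on $\Sigma$. The nonnegative matrix $D^2v$ thus has bounded trace there, and the area formula gives
$$\varepsilon^{2n}\le C\int_\Sigma\det D^2v\le C|\Sigma|.$$
Since $(-m-\varepsilon)|\Sigma|\le C\int_M(-u)\le C$, we conclude that $-C\le u\le0$.

## 4. A maximum principle lemma and the gradient bound

**Lemma 3.** *For every $C_0>0$ there are constants $\Lambda$ and $C$ with the following property. Suppose that $f$ is smooth near $x$, that $f+e^{-\Lambda u}$ has a local maximum at $x$, and that*
$$Lf\ge E-C_0(1+\|\partial f\|)\quad\text{at }x$$
*for some number $E\ge0$. Then $\lambda_1+|\nabla u|+E\le C$ at $x$.*

*Proof.* Take $\Lambda=(C_0+\frac12C_0^2)/\theta$. At $x$ put $t=\|\partial u\|$ and $\psi=\Lambda e^{-\Lambda u}$, so that $\Lambda\le\psi\le C$ by §3. At the maximum, $\|\partial f\|=\psi t$ and
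$$0\ge L(f+e^{-\Lambda u})\ge E-C_0-C_0\psi t-\psi Lu+\Lambda\psi t^2.$$
Divide by $\psi$ and use $C_0t\le\frac\Lambda2t^2+\frac{C_0^2}{2\Lambda}$. This gives
$$Lu\ge\frac E\psi+\frac\Lambda2t^2-\theta.$$
By (4), $E$ and $t$ are bounded. By Lemma 2, $\lambda_1\le C$. Hence all $a_i\ge1/C$, and $|\nabla u|\le Ct\le C$. ∎

Set
$$w=1+\sum_j|u_j|^2,\qquad P=\Big(\sum_{i,j}a_i|u_{ji}|^2\Big)^{1/2}.$$

**Lemma 4.** *There is a constant $C_1$ such that*
$$\|\partial w\|\le\sqrt w\,(P+C_1),\qquad Lw\ge P^2-2C_1P\sqrt w-C_1w.$$

*Proof.* We have $w_i=\sum_j(u_{ji}u_{\bar j}+u_{\bar ji}u_j)$, so the first inequality follows from (4). Differentiating again,
$$Lw\ge P^2+\sum_{i,j}a_i\big(u_{ji\bar i}u_{\bar j}+u_{\bar ji\bar i}u_j\big).$$
For $X=e_j$ or $X=\bar e_j$, rule (3) gives
$$u_{Xi\bar i}=u_{i\bar iX}+u_{T(X,e_i)\bar i}+u_{T(X,\bar e_i)i}+O(\sqrt w).$$
By (4) and the first identity in (6), $\sum_ia_iu_{Xi\bar i}=O(P+\sqrt w)$. The second inequality follows. ∎

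**The gradient bound.** Let $f=\log w$, $p=P/\sqrt w$ and $q=\|\partial f\|$. Lemma 4 gives $q\le p+C_1$ and
$$Lf\ge(p-C_1)^2-q^2-C\ge2q(p-C_1-q)-C\ge-4C_1q-C.$$
By Lemma 3 with $E=0$, the function $w$ is bounded at a maximum point of $\log w+e^{-\Lambda u}$. Since $u$ is bounded, $|\nabla u|\le C$ on $M$.

## 5. The Hessian bound

Fix a constant $N$ with $\omega+K\chi\le N\chi$, and define the real symmetric tensor
$$H(X,Y)=\tfrac12(u_{XY}+u_{YX})+Ng(X,Y).$$
Let $\mu$ be its largest eigenvalue, a continuous function on $M$.

For a real unit vector $V$, write $V+\sqrt{-1}JV=\sum_jc_j\bar e_j$, so that $\sum_j|c_j|^2=2$. Evaluating $H$ on this vector and its conjugate gives
$$H(V,V)+H(JV,JV)\ge\sum_j(\lambda_j+K)|c_j|^2\ge2. \tag{7}$$
Hence $\mu\ge1$, and all eigenvalues of $H$ lie in $[-\mu,\mu]$. By (3) and the gradient bound, $|\nabla^2u|\le C\mu$. By (3) again, **the third derivatives of $u$ are symmetric up to $O(\mu)$**.

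**Lemma 5.** *Near each $x\in M$ there is a smooth positive function $\phi\le\mu$ with $\phi(x)=\mu(x)$ and*
$$L\log\phi\ge-C\big(1+\|\partial\log\phi\|\big)\quad\text{at }x.$$

*Proof.* In this proof $\mu$ denotes the number $\mu(x)$. Let $V$ be a unit eigenvector of $H$ at $x$ with eigenvalue $\mu$. At $x$ put
$$\nu=H(JV,JV),\qquad \xi_i(Y)=(\nabla_{e_i}H)(V,Y),\qquad s_i=\frac{\xi_i(V)}\mu,\qquad T_i=T(V,\bar e_i).$$

*Step 1: the test vector field.* The complex vectors
$$Z_i=-\frac{\sqrt{-1}}2\,\bar s_i\,JV-T_i+g(T_i,V)V$$
satisfy $g(Z_i,V)=0$. So there is a real unit vector field $X$ near $x$ with $X=V$ and $\nabla_{\bar e_i}X=Z_i$ at $x$. To obtain it, take any real field with this 1-jet and divide by its length.

Let $\phi=H(X,X)$. It is at most the largest eigenvalue of $H$ at each point, with equality at $x$. Write $\phi=\mu-S(X,X)$, where $S=\mu g-H$. At $x$ we have $S(V,\cdot)=0$, so the second derivatives of $X$ drop out and
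$$\phi_i=\mu s_i,\qquad \phi_{i\bar i}=u_{VVi\bar i}+4\operatorname{Re}\xi_i(Z_i)-2S(Z_i,\bar Z_i). \tag{8}$$

*Step 2: commuting derivatives.* Use (3) to move $i$, and then $\bar i$, past both copies of $V$:
$$\begin{aligned}u_{VVi\bar i}-u_{i\bar iVV}&=u_{V\bar T_i\bar i}+u_{\bar T_iV\bar i}+u_{iVT_i}+u_{iT_iV}+O(\mu)\\&=4\operatorname{Re}\xi_i(T_i)+O(\mu).\end{aligned}$$
By the choice of $Z_i$, and since $\xi_i(V)=\mu s_i$ and $|S|\le C\mu$,
$$4\xi_i(Z_i+T_i)=-2\sqrt{-1}\,\bar s_i\,\xi_i(JV)+O(\mu|s_i|),$$
$$2S(Z_i,\bar Z_i)=\frac{\mu-\nu}2|s_i|^2+O(\mu+\mu|s_i|).$$
Thus (8) gives
$$\phi_{i\bar i}\ge u_{i\bar iVV}-2\operatorname{Re}\big(\sqrt{-1}\,\bar s_i\,\xi_i(JV)\big)-\frac{\mu-\nu}2|s_i|^2-C\mu(1+|s_i|). \tag{9}$$

*Step 3: concavity.* With $c_j$ as in (7), the symmetry of third derivatives gives
$$\sum_jc_jA_{i\bar jV}=\xi_i(V+\sqrt{-1}JV)+O(\mu)=\mu s_i+\sqrt{-1}\,\xi_i(JV)+O(\mu).$$
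For $b,z\in\mathbb C$ and $r>0$ one has $2|b|^2/r\ge2\operatorname{Re}(zb)-\frac r2|z|^2$. Apply this with $b=A_{i\bar jV}$, $z=\bar s_ic_j$ and $r=\lambda_j+K$. Summing over $j$ and using (7), we get
$$2\sum_j\frac{|A_{i\bar jV}|^2}{\lambda_j+K}\ge2\mu|s_i|^2+2\operatorname{Re}\big(\sqrt{-1}\,\bar s_i\,\xi_i(JV)\big)-\frac{\mu+\nu}2|s_i|^2-C\mu|s_i|. \tag{10}$$

Multiply (9) by $a_i$, sum over $i$, and apply Lemma 1 and then (10). The terms containing $\xi_i(JV)$ cancel, and so do those containing $\nu$. What remains is
$$L\phi\ge\mu\sum_ia_i|s_i|^2-C\mu\Big(1+\sum_ia_i|s_i|\Big).$$
Finally, $s_i=(\log\phi)_i$ by (8). Hence $L\log\phi=L\phi/\mu-\sum_ia_i|s_i|^2$ and $\sum_ia_i|s_i|\le\sqrt n\,\|\partial\log\phi\|$, which proves the lemma. ∎

**The Hessian bound.** For any $x\in M$, take $\phi$ from Lemma 5 and let $f=\log\phi+w$. Since $w$ is bounded, Lemma 4 gives $\|\partial\log\phi\|\le\|\partial f\|+C(P+1)$. Lemmas 4 and 5 then give, at $x$,
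$$Lf\ge P^2-CP-C(1+\|\partial f\|)\ge\tfrac12P^2-C_0(1+\|\partial f\|),$$
with $C_0$ independent of $x$.

Take the corresponding $\Lambda$ from Lemma 3, and let $x$ be a maximum point of $\log\mu+w+e^{-\Lambda u}$. Then $f+e^{-\Lambda u}$ has a local maximum at $x$. Lemma 3 with $E=\frac12P^2$ bounds $\lambda_1$ and $P$ at $x$. So all $u_{i\bar j}$ and $u_{ji}$ are bounded at $x$, and $\mu(x)\le C$. Since $u$ and $w$ are bounded, $\mu\le C$ on $M$. Therefore $|\nabla^2u|\le C$.

## 6. Higher derivatives

Sections 3–5 prove the Theorem for $k=0$ and $k=1$.

The matrix $A$ now stays in a fixed compact convex set of positive matrices. In a chart with a fixed unitary frame, $A$ is an affine function of $(Du,D^2u)$ with smooth coefficients, and (1) takes the form $G(y,Du,D^2u)=0$. On balls of a fixed small radius, $G$ is therefore uniformly elliptic and concave in its last argument on the convex hull of the values of $(y,Du,D^2u)$.

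For such equations, the Evans–Krylov theorem [GT, Theorem 17.14] gives an interior $C^{2,\alpha}$ bound for some $\alpha>0$. The bound depends only on the dimension, the radius, $\|u\|_{C^2}$, the ellipticity constants and the $C^2$ norm of $G$.

For $k\ge2$, Schauder estimates for the differentiated equation then bound $\|u\|_{C^{k+2,\alpha}}$ in terms of $\|h\|_{C^{k,\alpha}}\le C\|h\|_{C^{k+1}}$. This completes the proof of the Theorem. ∎

## 7. Complement: the supercritical phase

This section is not needed for the Theorem. It shows that the same proof recovers the supercritical estimates of [HZ].

**Proposition.** *For $n\ge2$, the Theorem holds for $h:M\to\big((n-2)\frac\pi2,n\frac\pi2\big)$.*

*Proof.* Put $2\sigma=\inf h-(n-2)\frac\pi2$. We use one algebraic fact ([Yu]; [CPW, Lemmas 2.1 and 2.2]): the set $\mathcal U=\{F>(n-2)\frac\pi2+\sigma\}$ is convex, and $-e^{-\kappa F}$ is concave on it for some $\kappa=\kappa(n,\sigma)>0$.

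Section 6 applies to this concave function, with $\mathcal U$ in place of the positive matrices. Sections 3–5 use the phase only through Lemmas 1 and 2. It remains to prove these two lemmas.

*Lemma 1.* We use a rotation as in [Yu]. Since $\arctan\lambda_j>2\sigma-\frac\pi2$, we can fix $0<\gamma<\sigma/n$ such that $K=\cot\gamma$ satisfies $\lambda_j+K\ge1$. Put
$$\tilde\lambda_j=\tan(\arctan\lambda_j-\gamma)=\lambda_j-\frac{1+\lambda_j^2}{\lambda_j+K}.$$
The matrix $\operatorname{diag}(\tilde\lambda_j)$ has phase $h-n\gamma$, so it lies in $\mathcal U$. By (5), concavity of $-e^{-\kappa F}$ at this matrix says that
$$\sum_{i,j}(\tilde\lambda_i+\tilde\lambda_j)|b_{i\bar j}|^2\ge-\kappa(\operatorname{tr}b)^2$$
for every Hermitian $b$. Take $b_{i\bar j}=\sqrt{a_ia_j}\,A_{i\bar jV}$, whose trace is $h_V$. Then
$$\sum_{i,j}(\lambda_i+\lambda_j)a_ia_j|A_{i\bar jV}|^2\ge2\sum_{i,j}a_i\frac{|A_{i\bar jV}|^2}{\lambda_j+K}-\kappa h_V^2,$$
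and Lemma 1 follows from (6).

*Lemma 2.* Let $B$ be as in the earlier proof. Its largest eigenvalue is at least $\lambda_1-C$. So (2) gives $F(B)\ge h+\delta/2$ once $\lambda_1$ exceeds a fixed constant. Concavity of $-e^{-\kappa F}$ then gives
$$-Lu+\frac1{\lambda_1}\ge F'(A)[B-A]\ge\frac{1-e^{-\kappa\delta/2}}\kappa=:2\theta.$$
If also $Lu\ge-\theta$, then $\lambda_1\le1/\theta$. ∎

## References

[Bl] Z. Błocki, *On uniform estimate in Calabi–Yau theorem*, Sci. China Ser. A 48 (2005), suppl., 244–247.

[CHZ] J. Chu, L. Huang, J. Zhang, *Fully non-linear elliptic equations on compact almost Hermitian manifolds*, arXiv:2109.12566.

[CJY] T. Collins, A. Jacob, S.-T. Yau, *(1,1) forms with specified Lagrangian phase: a priori estimates and algebraic obstructions*, Camb. J. Math. 8 (2020), 407–452.

[CPW] T. Collins, S. Picard, X. Wu, *Concavity of the Lagrangian phase operator and applications*, Calc. Var. PDE 56 (2017); arXiv:1607.07194.

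[CTW] J. Chu, V. Tosatti, B. Weinkove, *The Monge–Ampère equation for non-integrable almost complex structures*, J. Eur. Math. Soc. 21 (2019), 1949–1984.

[Ga] P. Gauduchon, *Hermitian connections and Dirac operators*, Boll. Un. Mat. Ital. B (7) 11 (1997), suppl., 257–288.

[GS] B. Guo, J. Song, *Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds*, arXiv:2609.39726.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Gu] B. Guan, *Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds*, Duke Math. J. 163 (2014), 1491–1524.

[HZ] L. Huang, J. Zhang, *Fully nonlinear elliptic equations with gradient terms on compact almost Hermitian manifolds*, arXiv:2112.02919.

[HZZ] L. Huang, J. Zhang, X. Zhang, *The deformed Hermitian-Yang-Mills equation on almost Hermitian manifolds*, arXiv:2011.14091.

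[HZZ2] L. Huang, J. Zhang, X. Zhang, *A second-order estimate linear in the gradient for complex Hessian equations*, arXiv:2611.11176.

[Li] C.-M. Lin, *Deformed Hermitian-Yang-Mills equation on compact Hermitian manifolds*, arXiv:2012.00487.

[Pl] S. Pliś, *The Monge–Ampère equation on almost complex manifolds*, arXiv:1106.3356.

[Sz] G. Székelyhidi, *Fully non-linear elliptic equations on compact Hermitian manifolds*, J. Differential Geom. 109 (2018), 337–378.

[Yu] Y. Yuan, *Global solutions to special Lagrangian equations*, Proc. Amer. Math. Soc. 134 (2006), 1355–1358.
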